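# Algebraic weighted colimits by cancellation

Claude

*Autonomous unpublished manuscript*

## Abstract

Koudenburg proved that, for a right suitable normal monad $T$ on a closed equipment $\mathcal K$, the forgetful functor $T\text{-}\mathsf{Prom}_{\rm rc}\to\mathcal K$ lifts all weighted colimits. We give a short proof in which the associativity axiom for the lifted colimit needs no calculation of its own. That axiom says that the structure cell of the colimit is a $T$-cell, so it follows from the same cancellation lemma that gives the universal property. The proof does not need $\mathcal K$ to be closed. It also shows that the lift is unique, and that Koudenburg's sufficient condition for the lift to be a pseudomorphism is necessary.

## Introduction

This paper concerns the main theorem of Koudenburg's thesis [Kou13], which explains when a weighted colimit of a morphism of algebras is again such a morphism. The model case is Getzler's criterion [Get09] for the left Kan extension of a symmetric monoidal functor to be symmetric monoidal. In the general setting a monad $T$ on an equipment $\mathcal K$ describes the algebraic structure. Colax $T$-algebras, colax morphisms, right colax promorphisms and $T$-cells form a pseudo double category $T\text{-}\mathsf{Prom}_{\rm rc}$, and one compares its weighted colimits with those of $\mathcal K$.

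We prove the following, which contains [Kou13, Theorem 4.32].

**Theorem 3.1.** *Let $T$ be a right suitable normal monad on an equipment $\mathcal K$.*

(a) *The forgetful functor $T\text{-}\mathsf{Prom}_{\rm rc}\to\mathcal K$ lifts all weighted colimits, and the lifts are unique.*

(b) *Let $d\colon A\to M$ be a pseudomorphism, $J\colon A\nrightarrow B$ a right pseudopromorphism and $m$ the structure map of $M$. Suppose that $\operatorname{colim}_Jd$ exists in $\mathcal K$. Its lift is a pseudomorphism if and only if $\operatorname{colim}_{TJ}(m\circ Td)$ exists and the canonical cell*
$$\operatorname{colim}_{TJ}(m\circ Td)\Rightarrow m\circ T(\operatorname{colim}_Jd)$$
*is invertible.*

### The idea

Let $\zeta$ exhibit $l$ as the $J$-weighted colimit of $d$ in $\mathcal K$. Exactly one structure cell $\bar l$ makes $\zeta$ a $T$-cell. The main difficulty is to show that $\bar l$ is associative. In [Kou13] this takes most of Appendix B.

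The notion of $T$-cell makes sense before any coherence axioms are imposed. Already at that level $T$-cells compose, and they can be cancelled: if $\zeta$ exhibits a colimit and both $\zeta$ and $\zeta\odot\psi$ are $T$-cells, then so is $\psi$. This is what gives a lifted colimit its universal property.

Now the associativity axioms for $d$, $J$ and $l$ say precisely that their structure cells $\bar d$, $\bar J$ and $\bar l$ are $T$-cells. So in the equation that defines $\bar l$, every factor other than $\bar l$ is a $T$-cell. By cancellation $\bar l$ is one too, which means that it is associative.

Section 1 treats weighted colimits and Section 2 treats $T$-cells. Section 3 proves the theorem and compares the proof with earlier ones. From [Kou13] we take only definitions.

## 1. Weighted colimits

This section fixes notation and proves some known facts about weighted colimits.

### 1.1 Cocones and conjoints

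Let $\mathcal K$ be a pseudo double category. We write $\circ$ or juxtaposition for vertical composition, $\odot$ for horizontal composition in diagrammatic order, and $U_A$ and $U_f$ for horizontal units. Associators and unitors are suppressed. A cell is *horizontal* if its left and right edges are identities, and *vertical* if its top and bottom edges are units.

A *cocone* $\phi\colon d\xrightarrow{J}e$ is a cell of the form
$$\begin{array}{ccc}A&\overset{J}{\nrightarrow}&B\\ {\scriptstyle d}\downarrow\ &\Downarrow\phi&\ \downarrow{\scriptstyle e}\\ M&=&M.\end{array}$$
We call $J$ its *weight*. A vertical cell $d\Rightarrow e$ is thus a cocone whose weight is a unit. Cocones can be composed using $\odot$, and precomposed with horizontal cells.

For $g\colon M\to N$ put $g\cdot\phi=U_g\circ\phi$, and for a vertical cell $\theta$ put $\theta\cdot d=\theta\circ U_d$. The dot binds more tightly than $\odot$, and $g\cdot(-)$ preserves $\odot$. We use the interchange law without comment. For $\theta\colon g\Rightarrow h$ between morphisms $M\to N$ it gives
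$$g\cdot\phi\odot\theta\cdot e=\theta\cdot d\odot h\cdot\phi,\tag{1}$$
since both sides equal $\theta\circ\phi$.

From now on $\mathcal K$ is an equipment. All we need from this is that every $f\colon A\to C$ has a *conjoint* $f^*=C(\mathrm{id},f)\colon C\nrightarrow A$ (see [GP04], [Shu08]). That is, there are a cocone $\varepsilon_f\colon\mathrm{id}_C\xrightarrow{f^*}f$ and a cell $\eta_f\colon U_A\Rightarrow f^*$, with left edge $f$ and right edge $\mathrm{id}_A$, that satisfy the *conjoint identities*
$$\varepsilon_f\circ\eta_f=U_f,\qquad \varepsilon_f\odot\eta_f=\mathrm{id}_{f^*}.$$
Postcomposition with $\varepsilon_f$ is injective, because a cell $\chi$ with bottom edge $f^*$ and right edge $k$ equals $(\varepsilon_f\circ\chi)\odot(\eta_f\circ U_k)$.

A cell $\xi\colon J\Rightarrow K$ with left edge $f$ and right edge $g$ determines a horizontal cell $\rho\xi=\varepsilon_f\odot\xi\odot\eta_g\colon f^*\odot J\Rightarrow K\odot g^*$. By the first conjoint identity,
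$$(\mathrm{id}\odot\varepsilon_g)\circ\rho\xi=\varepsilon_f\odot\xi.\tag{2}$$

### 1.2 Universal cocones

The following is [Kou13, Definition 2.15].

**Definition 1.1.** A cocone $\zeta\colon d\xrightarrow{J}l$ is *universal* if, for all $H$ and $e$, the map $\psi\mapsto\zeta\odot\psi$ is a bijection from cocones $l\xrightarrow{H}e$ to cocones $d\xrightarrow{J\odot H}e$. In that case $\zeta$ *exhibits* $l$ as the weighted colimit $\operatorname{colim}_Jd$.

Parts (a) and (d) of the next lemma can be found in [Kou14].

**Lemma 1.2.**

(a) *If $\zeta$ is universal, then $\zeta\odot\psi$ is universal if and only if $\psi$ is.*

(b) *If $\chi$ is an invertible horizontal cell, then $\phi\circ\chi$ is universal if and only if $\phi$ is.*

(c) *A vertical cell is universal if and only if it is invertible.*

(d) *For all composable $f$ and $g$, the cocone $g\cdot\varepsilon_f\colon g\xrightarrow{f^*}gf$ is universal.*

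*Proof.* In (a), the map $(\zeta\odot\psi)\odot(-)$ is $\psi\odot(-)$ followed by the bijection $\zeta\odot(-)$. In (b), the map $(\phi\circ\chi)\odot(-)$ is $\phi\odot(-)$ followed by the bijection $(-)\circ(\chi\odot\mathrm{id})$.

For (c), let $\theta\colon g\Rightarrow h$ be universal. There is a $\theta'$ with $\theta\odot\theta'=U_g$. Cancelling the first factor in $\theta\odot\theta'\odot\theta=\theta\odot U_h$ gives $\theta'\odot\theta=U_h$. The converse is clear.

For (d), the conjoint identities show that $\phi\mapsto\phi\circ(\eta_f\odot\mathrm{id})$ is inverse to $\psi\mapsto g\cdot\varepsilon_f\odot\psi$. ∎

## 2. Algebraic promorphisms

Here we recall the ingredients of $T\text{-}\mathsf{Prom}_{\rm rc}$. We introduce the $T$-cells before the coherence axioms, so that associativity can be expressed in terms of them.

### 2.1 Monads

Let $(T,\mu,\iota)$ be a *normal* monad on $\mathcal K$. The functor $T$ preserves vertical composition and horizontal units strictly. It has natural horizontal compositors $T_\odot\colon TJ\odot TH\Rightarrow T(J\odot H)$, which reduce to unitors when $J$ or $H$ is a unit. Hence
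$$T(\phi\odot\psi)\circ T_\odot=T\phi\odot T\psi\tag{3}$$
whenever $\phi$ or $\psi$ has a unit as bottom edge. In particular $T\varepsilon_f$ and $T\eta_f$ make $T(f^*)$ a conjoint of $Tf$.

Let $\xi\colon F\to T$ stand for either the multiplication $\mu\colon T^2\to T$ or the unit $\iota\colon\mathrm{id}\to T$. It consists of natural morphisms $\xi_A$ and natural cells $\xi_J\colon FJ\Rightarrow TJ$, with $\xi_{U_A}=U_{\xi_A}$. We assume that $T$ is *right suitable*, meaning that all the cells $\rho\xi_J$ are invertible.

For a cocone $\phi\colon d\xrightarrow{J}e$, naturality gives $T\phi\circ\xi_J=\xi_M\cdot F\phi$. Postcomposing (2), for the cell $\xi_J$, with $T\phi$ therefore gives
$$T\phi\odot Te\cdot\varepsilon_{\xi_B}=(Td\cdot\varepsilon_{\xi_A}\odot\xi_M\cdot F\phi)\circ(\rho\xi_J)^{-1}.\tag{4}$$

### 2.2 $T$-cells

The word *bare* will indicate that no axioms are imposed.

**Definition 2.1.**

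- A *bare algebra* is an object $A$ with a morphism $a\colon TA\to A$. The structure maps of $B,M,N,\dots$ are written $b,m,n,\dots$
- A *bare morphism* is a morphism $f\colon A\to M$ between bare algebras, with a vertical cell $\bar f\colon fa\Rightarrow m\,Tf$.
- A *bare promorphism* is a horizontal morphism $J\colon A\nrightarrow B$ between bare algebras, with a horizontal cell $\bar J\colon J\odot b^*\Rightarrow a^*\odot TJ$.

Composites carry the structure cells
$$\overline{gf}=g\cdot\bar f\odot\bar g\cdot Tf,\qquad \overline{J\odot H}=(\mathrm{id}\odot T_\odot)\circ(\bar J\odot\mathrm{id})\circ(\mathrm{id}\odot\bar H).$$
The identities $\mathrm{id}_A$ and $U_A$ carry identity cells, so composing with them does not change a structure cell. These are the formulas for composition in $T\text{-}\mathsf{Prom}_{\rm rc}$.

For a bare morphism $f\colon A\to M$, and for a cocone $\phi\colon d\xrightarrow{J}e$ with $d$, $J$ and $e$ bare, we define cocones
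$$\tilde f=f\cdot\varepsilon_a\odot\bar f\colon\ f\xrightarrow{a^*}m\,Tf,\qquad \phi^\dagger=(\tilde d\odot m\cdot T\phi)\circ\bar J\colon\ d\xrightarrow{J\odot b^*}m\,Te.$$

**Definition 2.2.** The cocone $\phi$ is a *$T$-cocone* if $\phi^\dagger=\phi\odot\tilde e$. A horizontal cell $\chi\colon H\Rightarrow J$ between bare promorphisms is a *horizontal $T$-cell* if $\bar J\circ(\chi\odot\mathrm{id})=(\mathrm{id}\odot T\chi)\circ\bar H$.

The $T$-cocones are exactly the $T$-cells with bottom edge $U_M$. Indeed, for such a cell the $T$-cell axiom of [Kou13, Definition 4.19] reads
$$(\rho_1\bar d\odot T\phi)\circ\bar J=\phi\odot\rho_1\bar e,\qquad\text{where }\rho_1\bar f=\tilde f\odot(\eta_m\circ U_{Tf}).$$
Postcomposition with $\varepsilon_m$ is injective, and it turns this equation into $\phi^\dagger=\phi\odot\tilde e$.

**Lemma 2.3.** *Let $\phi\colon d\xrightarrow{J}e$ be a $T$-cocone.*

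(a) *Let $\psi\colon e\xrightarrow{H}k$ be a cocone, with $H$ and $k$ bare. If $\psi$ is a $T$-cocone then so is $\phi\odot\psi$. If $\phi$ is universal in $\mathcal K$ then the converse holds too.*

(b) *If $\chi\colon H\Rightarrow J$ is a horizontal $T$-cell then $\phi\circ\chi$ is a $T$-cocone.*

(c) *If $g\colon M\to N$ is a bare morphism then $g\cdot\phi$ is a $T$-cocone.*

We refer to the converse in (a) as *cancellation*.

*Proof.* (a) By (3) and the hypothesis on $\phi$,
$$(\phi\odot\psi)^\dagger=(\phi^\dagger\odot m\cdot T\psi)\circ(\mathrm{id}\odot\bar H)=\phi\odot\psi^\dagger.$$
So $\phi\odot\psi$ is a $T$-cocone exactly when $\phi\odot\psi^\dagger=\phi\odot(\psi\odot\tilde k)$. Both assertions follow.

(b) We have $(\phi\circ\chi)^\dagger=\phi^\dagger\circ(\chi\odot\mathrm{id})=(\phi\circ\chi)\odot\tilde e$.

(c) We have $\widetilde{gd}=g\cdot\tilde d\odot\bar g\cdot Td$, and likewise for $e$. Applying (1) to $T\phi$ and $\bar g$ gives the first equality in
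$$(g\cdot\phi)^\dagger=g\cdot\phi^\dagger\odot\bar g\cdot Te=g\cdot\phi\odot\widetilde{ge}.\qquad∎$$

### 2.3 The coherence axioms

A *colax algebra* is a bare algebra $A$ with vertical cells $\alpha\colon a\mu_A\Rightarrow a\,Ta$ and $\alpha_0\colon a\iota_A\Rightarrow\mathrm{id}_A$, subject to axioms that we will not use. For colax algebras $B$ and $M$ we denote these cells by $\beta,\beta_0$ and $\nu,\nu_0$.

As in [Kou13], the horizontal cells
$$\rho\alpha\colon a^*\odot\mu_A^*\Rightarrow a^*\odot T(a^*),\qquad\rho\alpha_0\colon a^*\odot\iota_A^*\Rightarrow U_A$$
are formed by taking $T(a^*)$ as the conjoint of $Ta$, and $g^*\odot f^*$, with cocone $\varepsilon_g\odot g\cdot\varepsilon_f$, as the conjoint of a composite $gf$. For them (2) reads
$$(\varepsilon_a\odot a\cdot T\varepsilon_a)\circ\rho\alpha=\varepsilon_a\odot a\cdot\varepsilon_{\mu_A}\odot\alpha,\tag{5}$$
$$\rho\alpha_0=\varepsilon_a\odot a\cdot\varepsilon_{\iota_A}\odot\alpha_0.\tag{6}$$

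The next definition writes out the pasting diagrams of [Kou13, Definitions 3.20 and 4.13].

**Definition 2.4.** Let $A$, $B$ and $M$ be colax algebras. A bare morphism $f\colon A\to M$ is a *colax morphism* if it satisfies the associativity and unit axioms
$$\bar f\cdot\mu_A\odot\nu\cdot T^2f=f\cdot\alpha\odot\bar f\cdot Ta\odot m\cdot T\bar f,\tag{M1}$$
$$\bar f\cdot\iota_A\odot\nu_0\cdot f=f\cdot\alpha_0.\tag{M2}$$
A bare promorphism $J\colon A\nrightarrow B$ is a *right colax promorphism* if it satisfies the associativity and unit axioms
$$\begin{aligned}&(\mathrm{id}\odot T_\odot)\circ(\rho\alpha\odot\mathrm{id})\circ(\mathrm{id}\odot(\rho\mu_J)^{-1})\circ(\bar J\odot\mathrm{id})\\&\qquad=(\mathrm{id}\odot T\bar J)\circ(\mathrm{id}\odot T_\odot)\circ(\bar J\odot\mathrm{id})\circ(\mathrm{id}\odot\rho\beta),\end{aligned}\tag{P1}$$
$$(\rho\alpha_0\odot\mathrm{id})\circ(\mathrm{id}\odot(\rho\iota_J)^{-1})\circ(\bar J\odot\mathrm{id})=\mathrm{id}\odot\rho\beta_0.\tag{P2}$$
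If moreover $\bar f$ is invertible then $f$ is a *pseudomorphism*. If moreover $\bar J$ is invertible then $J$ is a *right pseudopromorphism*.

The cells that occur in (M1) and (P1) are themselves bare structures. For a colax algebra $A$, and any $f$ and $J$, we regard

- $TA$ as a bare algebra, by means of $\mu_A$;
- $a\colon TA\to A$ as a bare morphism, by means of $\alpha$;
- $Tf$ as a bare morphism, by means of the identity cell;
- $a^*\colon A\nrightarrow TA$ as a bare promorphism, by means of $\rho\alpha$;
- $TJ$ as a bare promorphism, by means of $(\rho\mu_J)^{-1}$.

**Proposition 2.5.** *Let $f\colon A\to M$ be a bare morphism and $J\colon A\nrightarrow B$ a bare promorphism, where $A$, $B$ and $M$ are colax algebras.*

(a) *Axiom* (M1) *holds if and only if $\bar f\colon fa\Rightarrow m\,Tf$ is a $T$-cocone.*

(b) *Axiom* (P1) *holds if and only if $\bar J\colon J\odot b^*\Rightarrow a^*\odot TJ$ is a horizontal $T$-cell.*

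(c) *The cocone $f\cdot\varepsilon_a$ is a $T$-cocone. So is $m\cdot T\phi$, for every cocone $\phi$ with bottom edge $U_M$.*

*Proof.* (a) Let $\theta\colon g\Rightarrow h$ be a vertical cell between bare morphisms $X\to M$. Using (1) for the second equation, we have
$$\theta^\dagger=g\cdot\varepsilon_x\odot\bar g\odot m\cdot T\theta,\qquad\theta\odot\tilde h=g\cdot\varepsilon_x\odot\theta\cdot x\odot\bar h.$$
By Lemma 1.2(d), $\theta$ is therefore a $T$-cocone exactly when $\theta\cdot x\odot\bar h=\bar g\odot m\cdot T\theta$. For $\theta=\bar f$ we have $x=\mu_A$, $\bar h=\nu\cdot T^2f$ and $\bar g=f\cdot\alpha\odot\bar f\cdot Ta$, so this equation is (M1).

(b) The left-hand side of (P1) is $\overline{a^*\odot TJ}\circ(\bar J\odot\mathrm{id})$, and its right-hand side is $(\mathrm{id}\odot T\bar J)\circ\overline{J\odot b^*}$.

(c) Equation (5) says that $\varepsilon_a$ is a $T$-cocone. Equation (4), with $\xi=\mu$, says that $T\phi$ is one. Now apply Lemma 2.3(c) to the bare morphisms $f$ and $m$. ∎

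## 3. Algebraic weighted colimits

### 3.1 The main theorem

Let $d\colon A\to M$ be a colax morphism and $J\colon A\nrightarrow B$ a right colax promorphism. A *lift* of a universal cocone $\zeta\colon d\xrightarrow{J}l$ in $\mathcal K$ is a colax structure on $l$ for which $\zeta$ is a $T$-cocone that is universal in $T\text{-}\mathsf{Prom}_{\rm rc}$. The forgetful functor *lifts all weighted colimits* if every such $\zeta$ has a lift.

If $\zeta'$ exhibits $\operatorname{colim}_{TJ}(m\,Td)$, then the *canonical cell* is the unique vertical cell $\kappa$ with $\zeta'\odot\kappa=m\cdot T\zeta$.

**Theorem 3.1.** *Let $T$ be a right suitable normal monad on an equipment $\mathcal K$, and let $d$, $J$ and $\zeta$ be as above.*

(a) *The cocone $\zeta$ has a unique lift.*

(b) *If $\bar d$ and $\bar J$ are invertible, then $l$ is a pseudomorphism if and only if $\operatorname{colim}_{TJ}(m\,Td)$ exists and the canonical cell is invertible.*

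*Proof.* **The structure cell.** A bare structure $\bar l\colon lb\Rightarrow m\,Tl$ makes $\zeta$ a $T$-cocone exactly when
$$(\zeta\odot l\cdot\varepsilon_b)\odot\bar l=(d\cdot\varepsilon_a\odot\bar d\odot m\cdot T\zeta)\circ\bar J.\tag{7}$$
The cocone $\zeta\odot l\cdot\varepsilon_b$ is universal by Lemma 1.2(a) and (d). So (7) has exactly one solution $\bar l$, and we equip $l$ with it.

**Associativity.** By Proposition 2.5, the cells $d\cdot\varepsilon_a$, $\bar d$ and $m\cdot T\zeta$ are $T$-cocones and $\bar J$ is a horizontal $T$-cell. By Lemma 2.3 the right-hand side of (7) is then a $T$-cocone. Since $\zeta$ and $l\cdot\varepsilon_b$ are $T$-cocones, so is the universal cocone $\zeta\odot l\cdot\varepsilon_b$. Cancellation shows that $\bar l$ is a $T$-cocone. By Proposition 2.5(a) this is (M1) for $l$.

**The unit axiom.** For a bare morphism $f\colon A\to M$ between any two colax algebras, put
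$$f^0=\tilde f\odot(m\,Tf)\cdot\varepsilon_{\iota_A}\odot\nu_0\cdot f.$$
Compose the two sides of (M2) on the left with the universal cocone $f\cdot\varepsilon_a\odot(fa)\cdot\varepsilon_{\iota_A}$. By (1) and (6) the results are $f^0$ and $f\cdot\rho\alpha_0$. Thus (M2) is equivalent to $f^0=f\cdot\rho\alpha_0$. Writing $\omega=(\mathrm{id}\odot(\rho\iota_J)^{-1})\circ(\bar J\odot\mathrm{id})$, we have
$$\begin{aligned}
\zeta\odot l^0&=\bigl(\tilde d\odot m\cdot(T\zeta\odot Tl\cdot\varepsilon_{\iota_B})\odot\nu_0\cdot l\bigr)\circ(\bar J\odot\mathrm{id})&&\text{by (7)}\\
&=\bigl(\tilde d\odot(m\,Td)\cdot\varepsilon_{\iota_A}\odot(m\iota_M)\cdot\zeta\odot\nu_0\cdot l\bigr)\circ\omega&&\text{by (4)}\\
&=(d^0\odot\zeta)\circ\omega&&\text{by (1)}\\
&=\zeta\circ(\rho\alpha_0\odot\mathrm{id})\circ\omega&&\text{by (M2) for }d\\
&=\zeta\circ(\mathrm{id}\odot\rho\beta_0)=\zeta\odot l\cdot\rho\beta_0&&\text{by (P2).}
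\end{aligned}$$
As $\zeta$ is universal, $l^0=l\cdot\rho\beta_0$. Hence $l$ is a colax morphism.

**The universal property.** Let $\phi\colon d\xrightarrow{J\odot H}e$ be a $T$-cocone, with $H$ right colax and $e$ colax. In $\mathcal K$ there is a unique $\psi$ with $\phi=\zeta\odot\psi$, and $\psi$ is a $T$-cocone by cancellation. This proves (a).

**Invertibility.** Suppose that $\bar d$ and $\bar J$ are invertible. Then $d\cdot\varepsilon_a\odot\bar d$ is universal, and Lemma 1.2 gives
$$\bar l\text{ is invertible}\iff\text{the cocone (7) is universal}\iff m\cdot T\zeta\text{ is universal}.$$
If $m\cdot T\zeta$ is universal then $\operatorname{colim}_{TJ}(m\,Td)$ exists. Whenever this colimit exists, $m\cdot T\zeta=\zeta'\odot\kappa$ is universal exactly when $\kappa$ is invertible, by Lemma 1.2(a) and (c). This proves (b). ∎

### 3.2 Comparison to the work of Koudenburg and Weber

The proof in [Kou13] passes from $d$ to its companion, puts a lax structure on the left hom $J\triangleleft M(d,\mathrm{id})$ and transfers that structure to $l$. The coherence of the lax structure is Lemma 4.34 there, proved in Appendix B. A further calculation shows that $\zeta$ is a $T$-cell. The proof above uses no companions, left homs or lax promorphisms, and $\zeta$ is a $T$-cell by construction.

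The closest later results are the main theorem of [Kou15a], its extension in [Kou15b, Section 7], and Weber's $2$-categorical version [Web16, Theorem 2.4.4]. These already avoid closed structures, and the idea of obtaining $\bar l$ directly as a factorisation comes from them. The equivalence in Theorem 3.1(b) likewise has a counterpart in part (c) of the main theorem of [Kou15a]. Their hypotheses differ from ours. To lift colax morphisms they impose an exactness condition on the weight, whereas a right colax structure cell may be non-invertible. To my knowledge, they establish associativity by a separate pasting calculation, in which both sides of (M1) are expanded using the equation that defines $\bar l$.

Two further ingredients are not new. For structures that satisfy all the axioms, cancellation is the last step of the proof in [Kou13]. The reading of (M1) in Proposition 2.5(a) is folklore in two-dimensional monad theory.

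What I believe to be new is to read (P1) in the same way, to prove cancellation for bare structures, and to apply it to $\bar l$ itself. This removes the associativity calculation. The unit axiom is the only coherence condition still checked by hand.
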